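\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\qed}{\null\hfill\rule{2mm}{2mm}}
\DeclareMathOperator{\sep}{sep}

\begin{document}

\title{{\Large\bf Root separation via reciprocal polynomials}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bugeaud and Dujella that the root
separation exponent of integer polynomials of degree $d$ is at least
$(2d-1)/3$. The examples come from a four-term polynomial by one classical
substitution. The method also covers monic polynomials.
\end{abstract}

\section{Introduction}

Let $P(x)$ be a separable integer polynomial of degree $d\ge 2$. Write $H(P)$
for the largest modulus of its coefficients and $\sep(P)$ for the least
distance between two of its complex roots. As in \cite{BM2}, put
$$
e(d)=\limsup_{\deg P=d,\ H(P)\to\infty}\ \frac{-\log \sep(P)}{\log H(P)},
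$$
and let $e^*(d)$ be the same upper limit taken over monic polynomials.

Mahler \cite{Mah} proved that $e(d)\le d-1$. Equality holds for $d=2$ and, by
work of Evertse \cite{Ev} and Sch\"onhage \cite{Sch}, for $d=3$. For general
$d$, the lower bounds of \cite{BM1,BM2,BBG,BD1} have the form $d/2+O(1)$.
Bugeaud and Dujella \cite{BD2} raised this to $(2d-1)/3$. As reported in
\cite{Bu}, their bound has recently been improved in two degrees, by Badziahin
\cite{Ba} and Pejkovi\'c \cite{Pe} respectively:
$$
e(4)\ge \frac52,\qquad e(5)\ge\frac{22}{7}.
$$
We know of no improvement for $d\ge 6$, and of no second proof of the general
bound. The purpose of this note is to give a simpler proof of it.

\begin{theorem}[Bugeaud and Dujella]\label{t1}
The inequality
$$
e(d)\ge\frac{2d-1}{3}
$$
holds in every degree $d\ge 4$.
\end{theorem}

The same idea applies to monic polynomials.

\begin{theorem}\label{t2}
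Let $d\ge4$. If $d$ is even or $d\equiv5\pmod 6$, then
$$
e^*(d)\ge\frac{2d-3}{3}.
$$
In the remaining degrees, $e^*(d)\ge(2d-5)/3$.
\end{theorem}

This contains \cite[Theorem 2]{BD2} and the bound $e^*(5)\ge 7/3$ of Dujella
and Pejkovi\'c \cite{DP}. For $d=11,17,23,\ldots$ it exceeds the bound of
\cite{BD2} by $2/3$, and these cases appear to be new. We do not treat the
further results of \cite{BD2} on irreducible polynomials and on clusters.

As in \cite{BD2}, the examples for Theorem \ref{t1} are products of a linear
factor of height about $n^2$ and a factor of height about $n$. Bugeaud and
Dujella define the second factor by a recurrence. They compute its value at
$(n+2)/(n^2+3n+1)$ by one induction and its first coefficients by another, and
then locate a root by estimating its derivative. Its separability follows from
its irreducibility, which they deduce from the inequalities of Gelfond and
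Liouville.

We avoid these steps by working in degree $2d$, where the close roots can be
read off. The equation
$$
nz-1=z^{2d-1}(n-z)
$$
has a solution at a distance of order $n^{-(2d-1)}$ from $1/n$. It is also
invariant under $z\mapsto1/z$, so passing to the variable $x=z/(1+z)^2$ halves
its degree. The only cost is that $1/n$ turns into $n/(n+1)^2$, of height about
$n^2$. This gives the exponent $(2d-1)/(1+2)$.

Each ingredient is classical. Perturbing $nz-1$ by terms of high degree is the
device behind Bombieri's example $z^d-nz+1$ in \cite{Bom}; see also
\cite{BM1,Bu}. Our perturbations are instances of Salem's construction
\cite{Sa}, which adds to $z^kA(z)$ plus or minus the reversal of $A(z)$. The
substitution is a form of the usual reduction of reciprocal equations by means
of $z+1/z$. Dividing a sparse perturbation by a factor of small degree, as we do
below, is also a step in \cite{DP}. Our contribution is the observation that
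these devices together yield the exponents above.

In what follows, $d$ is fixed and $n$ is an integer which is large in terms of
$d$. Constants implied by $\ll$ and $O$ depend on $d$ only.

\section{Reciprocal polynomials: Proof of Theorem \ref{t1}}

We first recall how to halve the degree. Let $G(z)$ be a separable integer
polynomial of degree $2d$ which is reciprocal, that is, $z^{2d}G(1/z)=G(z)$.
For $0\le j\le d$, the polynomial $z^j(1+z)^{2d-2j}$ satisfies the same
identity and has lowest term $z^j$. Matching the coefficients of
$1,z,\ldots,z^d$ in turn, we find integers $\gamma_j\ll H(G)$ with
\begin{equation}\label{fold}
G(z)=\sum_{j=0}^d\gamma_j\,z^j(1+z)^{2d-2j};
\end{equation}
the other coefficients match by symmetry. We call $P(x)=\sum\gamma_jx^j$ the
\emph{fold} of $G$. Thus $P(0)=G(0)$ and
$$
G(z)=(1+z)^{2d}P(\varphi(z)),\qquad\mbox{where}\quad
\varphi(z)=\frac{z}{(1+z)^2}.
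$$
The number $G(-1)=(-1)^d\gamma_d$ is nonzero, for otherwise $(1+z)^2$ would
divide $G$, by \eqref{fold}. So $\varphi$ maps the $2d$ roots of $G$ to roots
of $P$. As $\varphi$ takes no value more than twice, $P$ is separable of degree
$d$. Since $0<\varphi'<1$ on $(0,1)$, we get
\begin{equation}\label{sep}
\sep(P)\le|\theta-\eta|\quad
\mbox{for any distinct roots $\theta,\eta\in(0,1)$ of $G$.}
\end{equation}

Now let
$$
f(z)=1-nz+z^{2d-1}(n-z).
$$
We have $f(1/n)>0$ and $f(2/n)=-1+O(1/n)<0$. Hence $f$ has a root $\theta$ in
$(1/n,2/n)$, and the equation $f(\theta)=0$ gives
\begin{equation}\label{close}
0<\theta-\frac1n=\theta^{2d-1}\Bigl(1-\frac{\theta}{n}\Bigr)
<\Bigl(\frac2n\Bigr)^{2d-1}.
\end{equation}
The discriminant of $f$ is a polynomial in $n$ which does not vanish at $n=0$,
where $f(z)=1-z^{2d}$. So $f$ is separable for large $n$. The quotient
$$
F(z)=\frac{f(z)}{1-z^2}=1-nz+z^2-nz^3+\cdots-nz^{2d-3}+z^{2d-2}
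$$
is reciprocal. It does not vanish at $1/n$, hence not at $n$ either. Therefore
$$
G(z)=(nz-1)(z-n)F(z)
$$
is a separable reciprocal polynomial of degree $2d$ and height $\ll n^3$, with
$1/n$ and $\theta$ among its roots. Its fold $P$ satisfies
$n=P(0)\le H(P)\ll n^3$, and by \eqref{sep} and \eqref{close},
$$
\sep(P)\ll n^{-(2d-1)}\ll H(P)^{-(2d-1)/3}.
$$
Since $H(P)\to\infty$ with $n$, Theorem \ref{t1} follows.
\qed

\medskip

The polynomial $P$ is reducible, as it vanishes at $\varphi(1/n)=n/(n+1)^2$.
For instance, when $d=4$,
$$
P(x)=\bigl(n-(n+1)^2x\bigr)\bigl(1-(n+6)x+(4n+10)x^2-(3n+4)x^3\bigr).
$$

In hindsight, the family of \cite{BD2} is a close relative of this one. It is
given by $p_0=-1$, $p_1=(n+1)x-1$ and $p_m=(1+x)p_{m-1}+x^2p_{m-2}$. With
$N=n+2$ we have
$$
(1+z^2)(1-z-z^2)^m\,p_m\Bigl(\frac{z}{1-z-z^2}\Bigr)
=Nz-1-(-1)^mz^{2m+1}(N+z),
$$
because the two sides agree for $m=0,1$ and both satisfy
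$g_m=(1-z^2)g_{m-1}+z^2g_{m-2}$. Thus that family also comes from a four-term
polynomial, with the symmetry $z\mapsto-1/z$ in place of $z\mapsto1/z$.

\section{Monic polynomials: Proof of Theorem \ref{t2}}

The leading coefficient of the fold of $G$ is $\pm G(-1)$. To make it
independent of $n$, we replace $1-nz$ by a quadratic polynomial whose value at
$-1$ does not involve $n$.

Put $m=d-2$. Let $a=1$ if $d$ is even and $a=0$ if $d\equiv5\pmod6$, and set
$$
h(z)=1-az-nz(1+z),\qquad h^*(z)=z^2h(1/z)=z^2-az-n(1+z),
$$
$$
c(z)=h(z)-zh^*(z),\qquad f(z)=h(z)-z^{2m+1}h^*(z).
$$
If $a=1$, then $c(z)=(1-z)(1+z^2)$ and $m$ is even. If $a=0$, then $c(z)=1-z^3$
and $3$ divides $m$. In both cases $c(z)$ divides $1-z^{2m}$, so
$$
F(z)=\frac{f(z)}{c(z)}=1+zh^*(z)\,\frac{1-z^{2m}}{c(z)}
$$
is an integer polynomial of degree $2m$ and height $\ll n$, with
$F(0)=F(-1)=1$. It is reciprocal, since $z^{2m+3}f(1/z)=-f(z)$ and
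$z^3c(1/z)=-c(z)$. Consequently
$$
G(z)=h(z)h^*(z)F(z)
$$
is reciprocal of degree $2d$, and
\begin{equation}\label{data}
H(G)\ll n^3,\qquad G(0)=-n,\qquad G(-1)=(1+a)^2.
\end{equation}

We check that $G$ is separable. At $n=0$ the polynomial $f$ equals
$(1-z)(1+z^{2m+2})$ or $1-z^{2m+3}$. Both are separable, so $f$ is separable
for large $n$, as before. Each of $h$ and $h^*$ has one positive and one
negative root. A common root of two of $h$, $h^*$, $f$ would therefore be real
and nonzero, and so a root of all three. It would then be a real root of $c$,
hence equal to $1$. But $h(1)=1-a-2n\ne0$.

Both $h$ and $f$ equal $1$ at $0$ and $-1+O(1/n)$ at $2/n$. So they have roots
$\eta$ and $\theta$, respectively, in $(0,2/n)$. As $c(\theta)\neq0$, these are
two distinct roots of $G$. Since $h'\le-n$ on $(0,\infty)$,
$$
n|\theta-\eta|\le|h(\theta)|=\theta^{2m+1}|h^*(\theta)|\ll n^{-2m}.
$$
By \eqref{sep}, the fold $P$ of $G$ satisfies
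$\sep(P)\ll n^{-(2m+1)}=n^{-(2d-3)}$. It is reducible, being the product of the
folds of $hh^*$ and $F$.

By \eqref{data}, the leading coefficient of $P$ is $b=(-1)^d(1+a)^2$. Hence
$$
Q(x)=b^{d-1}P(x/b)
$$
is a monic separable integer polynomial of degree $d$, with
$n\le|Q(0)|\le H(Q)\ll n^3$ and
$$
\sep(Q)=|b|\sep(P)\ll H(Q)^{-(2d-3)/3}.
$$
This proves the first assertion.

Finally, let $d\ge5$ be odd, and take the polynomial $Q$ just constructed in the
even degree $d-1$. Since $Q(0)\ne0$, the monic polynomial $xQ(x)$ is separable.
It has degree $d$, the same height as $Q$ and the same two close roots, so
$e^*(d)\ge(2d-5)/3$.
\qed

\begin{thebibliography}{99}

\bibitem{Ba}
D. Badziahin, {\it Distance between cubics and rationals},
Results Math. 81 (2026), Paper No. 58.

\bibitem{BBG}
V. Beresnevich, V. Bernik and F. G\"otze,
{\it The distribution of close conjugate algebraic numbers},
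Compos. Math. 146 (2010), 1165--1179.

\bibitem{Bom}
E. Bombieri, {\it On the Thue--Siegel--Dyson theorem},
Acta Math. 148 (1982), 255--296.

\bibitem{Bu}
Y. Bugeaud, {\it On the distance between two algebraic numbers},
arXiv:2612.21842 (2026).

\bibitem{BD1}
Y. Bugeaud and A. Dujella,
{\it Root separation for irreducible integer polynomials},
Bull. London Math. Soc. 43 (2011), 1239--1244.

\bibitem{BD2}
Y. Bugeaud and A. Dujella,
{\it Root separation for reducible integer polynomials},
Acta Arith. 162 (2014), 393--403; arXiv:1306.2128.

\bibitem{BM1}
Y. Bugeaud and M. Mignotte,
{\it On the distance between roots of integer polynomials},
Proc. Edinburgh Math. Soc. 47 (2004), 553--556.

\bibitem{BM2}
Y. Bugeaud and M. Mignotte, {\it Polynomial root separation},
Int. J. Number Theory 6 (2010), 587--602.

\bibitem{DP}
A. Dujella and T. Pejkovi\'c,
{\it Root separation for reducible monic polynomials of odd degree},
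arXiv:1703.02120 (2017).

\bibitem{Ev}
J.-H. Evertse, {\it Distances between the conjugates of an algebraic number},
Publ. Math. Debrecen 65 (2004), 323--340.

\bibitem{Mah}
K. Mahler, {\it An inequality for the discriminant of a polynomial},
Michigan Math. J. 11 (1964), 257--262.

\bibitem{Pe}
T. Pejkovi\'c,
{\it Root separation for reducible integer polynomials of degrees four and five},
preprint (2026).

\bibitem{Sa}
R. Salem, {\it Power series with integral coefficients},
Duke Math. J. 12 (1945), 153--172.

\bibitem{Sch}
A. Sch\"onhage, {\it Polynomial root separation examples},
J. Symbolic Comput. 41 (2006), 1080--1090.

\end{thebibliography}

\end{document}
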